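\documentclass{amsart}

\usepackage{amssymb}
\usepackage{array,booktabs}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The minimum degree of a blocking curve]{The minimum degree of an irreducible blocking curve over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G15, 51E21; Secondary 14H50, 11G20, 11T24}
\keywords{blocking sets, plane curves over finite fields, sectional monodromy,
Gauss map, Kummer covers}

\begin{document}

\begin{abstract}
Let $k=\mathbb F_q$. A plane curve over $k$ is blocking if every $k$-line
contains one of its $k$-points. Asgarli, Ghioca and Yip asked for the minimum
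degree $b(q)$ of an irreducible blocking curve other than a line, and proved
$b(q)\gg q^{1/6}$. We prove that $b(q)>\frac14q^{1/4}$ for every $q$, and that
the exponent $1/4$ is optimal: for square $q$ of fixed characteristic one has
$b(q)\ll q^{1/4}\log q$, far below the degree $\sqrt q+1$ of the Hermitian
curve.

For the lower bound we study curves whose generic line section contains a
subline over a finite field. Either the genus is small, or the sublines are
governed by a Kummer cover on which Frobenius cannot split often enough. The
upper bound uses random plane models of curves with many points. It also gives
$b(q)\ll q^{1/2}\log q$ for all large $q$, which establishes the upper bound
predicted by Asgarli, Ghioca and Yip for prime fields.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $q$ be a power of a prime $p$, put $k=\mathbb F_q$, and write $\bar k$ for
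an algebraic closure of $k$. A subset of $\mathbf P^2(k)$ is a \emph{blocking
set} if it meets every line defined over $k$. It is \emph{minimal} if no proper
subset is a blocking set. A plane curve $C$ over $k$ is \emph{irreducible} if
its defining form is irreducible over $k$, and it is \emph{blocking} if $C(k)$
is a blocking set. Every line is a blocking curve, so we put
\[
 b(q):=\min\{\deg C:\ C/k\text{ irreducible and blocking},\ \deg C\geqslant2\}.
\]
Thus every irreducible curve of degree $d$ with $2\leqslant d<b(q)$ has a
$k$-line that avoids all its rational points. All logarithms are natural.

Asgarli, Ghioca and Yip \cite{AGY} raised the problem of finding this minimum
degree. They showed that an irreducible curve of degree $d\geqslant4$ is not
blocking when $q\geqslant(d-1)^2(d-2)^4$. We determine the best possible
exponent of $d$ in such a statement.

\medskip
\noindent\textit{Main results.}

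\begin{theorem}[Lower bound over every finite field]\label{thm:lower}
Let $C$ be an irreducible plane curve of degree $d\geqslant2$ over
$\mathbb F_q$. If $q\geqslant256\,d^4$, then $C$ is not blocking. Equivalently,
$b(q)>\frac14q^{1/4}$.
\end{theorem}

The curve may be singular or nonreflexive, and the characteristic is arbitrary.

\begin{theorem}[Blocking curves of small degree]\label{thm:upper}
The following bounds hold, and each is realized by geometrically irreducible
curves.
\begin{enumerate}[label=\textup{(\roman*)},ref=\roman*]
\item\label{it:all} For all sufficiently large $q$, one has
$b(q)\leqslant20\,q^{1/2}\log q$.
\item\label{it:sub} If $q$ is sufficiently large in terms of $p$, and
$\mathbb F_{q_0}$ is a proper subfield of $\mathbb F_q$, then
\[
 b(q)\leqslant14\,p^{3/2}\,(q/q_0)^{1/2}\log q .
\]
\item\label{it:square} For every $\varepsilon>0$ there are infinitely many
primes $p$ with $b(p^2)\leqslant p^{1/2+\varepsilon}$.
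\end{enumerate}
\end{theorem}

Combining the two theorems, with $q_0=\sqrt q$ in part~(\ref{it:sub}), gives
the exact exponent.

\begin{corollary}[The optimal exponent]\label{cor:exponent}
Fix $p$. For all sufficiently large even powers $q$ of $p$,
\[
 \tfrac14\,q^{1/4}<b(q)\leqslant14\,p^{3/2}\,q^{1/4}\log q .
\]
The hypothesis of Theorem~\ref{thm:lower} cannot be replaced by
$q\geqslant c\,d^{\theta}$ for any constants $c$ and $\theta<4$. This remains so
if the characteristic is fixed, or if it is required to exceed $d$.
\end{corollary}

For prime $q$ our bounds leave the exponent between $1/4$ and $1/2$, and we do
not determine it.

\medskip
\noindent\textit{Sublines and monodromy.}

Let $E$ be a power of $p$. In a projective line over a field containing
$\mathbb F_E$, an \emph{$\mathbb F_E$-subline} is the image of
$\mathbf P^1(\mathbb F_E)$ under a projectivity. Suppose that $C$ is blocking and
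$q\geqslant256\,d^4$. The Weil bound makes $C(k)$ a small blocking set. By
theorems of Sz\H onyi and Sziklai, most pairs of points of $C(k)$ then lie on an
$\mathbb F_E$-subline contained in $C(k)$, for some $E\geqslant16$.

B\'ezout's theorem shows that so many sublines can occur only if the generic
line section of $C$ contains one. Our main geometric result,
Theorem~\ref{thm:dichotomy}, describes this situation. Either $C$ has genus at
most $d^2/E$, in which case it has too few points, or there is a rational
function $W$ on $C\times C$ with two properties. It is not geometrically an
$(E-1)$st power, but its value is an $(E-1)$st power in $k$ at almost every pair
lying on a rational subline. A character sum shows that this happens for too few
pairs.

\medskip
\noindent\textit{Relation to previous work.}
The closest work is \cite{AGY}. Besides the general threshold of order $d^6$,
it obtains a threshold of order $d^4$ when $q=p^h$ with $h\leqslant4$
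\cite[Theorem~3.3]{AGY}. The idea of combining the Weil bound with the theory of
small blocking sets comes from that proof. There the hypotheses force
$p\geqslant d$, so that no line can contain $p+1$ points of the curve. The new
case is $p<d$, where sublines on the curve really occur. For density results
and for unions of curves, see \cite{AGYmost,AGYunion}.

From finite geometry we use the results of Sz\H onyi \cite{Szonyi} and Sziklai
\cite{Sziklai} stated in Theorem~\ref{thm:small}. The linearity conjecture for
small blocking sets, which is the subject of Sziklai's recent preprint
\cite{SziklaiLin}, is a stronger assertion and is not used here. Monodromy
groups of line sections in positive characteristic were studied by Rathmann
\cite{Rathmann}, Entin \cite{Entin} and Kadets \cite{Kadets}. Factoring an
inseparable Gauss map through Frobenius is classical; see Hefez \cite{Hefez}.
The group theory in Proposition~\ref{prop:structure} is a special case of
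Dickson's description of the finite subgroups of $\operatorname{PGL}_2$
\cite{Dickson}. Random blocking sets of size about $q\log q$ go back to Erd\H os,
Silverman and Stein \cite{ESS}. The auxiliary curves to which we apply our
random construction include Fermat curves and variants of the Artin--Mumford
curves \cite{Subrao}.

Section~\ref{sec:small} counts sublines in a small blocking set, and
Section~\ref{sec:generic} contains the geometry. Theorems~\ref{thm:lower}
and~\ref{thm:upper} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper},
respectively. Section~\ref{sec:comparison} compares them with the earlier
bounds.

\section{Small blocking sets and their sublines}\label{sec:small}

We use the following published results.

\begin{theorem}[Sz\H onyi \cite{Szonyi}, Sziklai \cite{Sziklai}]\label{thm:small}
Let $B\subseteq\mathbf P^2(k)$ be a minimal blocking set which is not a line, and
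assume $|B|<3(q+1)/2$. Let $E$ be the largest power of $p$ such that every
$k$-line meets $B$ in $1$ modulo $E$ points. Then $E>1$, the field $\mathbb F_E$
is a subfield of $k$, and
\begin{equation}\label{eq:size}
 |B|\geqslant q+1+\frac q{E+2}.
\end{equation}
Moreover, a line containing exactly $E+1$ points of $B$ meets $B$ in an
$\mathbb F_E$-subline.
\end{theorem}

\begin{lemma}[Most pairs lie on sublines]\label{lem:pairs}
In the setting of Theorem~\ref{thm:small}, assume $|B|\leqslant17q/16$. Then
$E\geqslant16$, and at least $0.7\,q^2$ ordered pairs of distinct points of $B$
span a line that meets $B$ in an $\mathbb F_E$-subline.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:size} gives $E+2>16$. Since $E$ is a prime power,
$E\geqslant16$. For each $k$-line $\ell$ write $|\ell\cap B|=1+Ej_\ell$.
Counting incidences and pairs, and using \eqref{eq:size}, we get
\[
 S:=\sum_\ell Ej_\ell=|B|(q+1)-(q^2+q+1)\geqslant\frac{q^2}{E+2},
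\]
and $\sum_\ell Ej_\ell(Ej_\ell+1)=|B|(|B|-1)$. Hence
\[
 E^2\sum_\ell j_\ell(2-j_\ell)=(2E+1)S-|B|(|B|-1)
 \geqslant\Bigl(\frac{33}{18}-\frac{289}{256}\Bigr)q^2>0.7\,q^2 .
\]
The sum on the left is at most the number of lines with $j_\ell=1$. Each such
line meets $B$ in a subline and carries $E(E+1)$ ordered pairs.
\end{proof}

\section{Generic line sections with constant cross-ratios}\label{sec:generic}

\subsection{Sectional monodromy and order of contact}

In this section $C\subset\mathbf P^2$ is a geometrically irreducible curve over
$k$ of degree $d\geqslant2$. Let $X$ be its normalization and $g$ the genus of
$X$. Write $v=(x,y,1)\in k(X)^3$ for the vector of affine coordinates. Fix a
separating element $t\in\bar k(X)$, and denote $d/dt$ by a prime. Dots and
crosses denote the usual scalar and vector products of triples.

Let $F$ be the function field of the dual plane over $\bar k$, let $\bar F$ be an
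algebraic closure, and let $\ell$ be the generic line. By Bertini's theorem,
\[
 \Sigma:=(C\cap\ell)(\bar F)
\]
consists of $d$ smooth affine points of $C$, at which $\ell$ is transversal to
$C$. So $\Omega:=F(\Sigma)$ is Galois over $F$. Put
$G:=\operatorname{Gal}(\Omega/F)$.

Two distinct points $P_0,P_1\in\Sigma$ determine $\ell$. Hence the field
$\bar k(P_0,P_1)$ contains $F$, and $(P_0,P_1)$ is a generic point of $X\times X$.
For two such pairs, the resulting isomorphism of fields fixes $F$. It follows
that $G$ is $2$-transitive on $\Sigma$. We identify $k(X\times X)$ with
$k(P_0,P_1)$, and we write $v_i,v_i',t_i$ for the values of $v,v',t$ at $P_i$.
For $P\in\Sigma\setminus\{P_0,P_1\}$, define $\rho(P)\in\Omega^\times$ by
\begin{equation}\label{eq:rho}
 P=[\,v_0+\rho(P)\,v_1\,].
\end{equation}

\begin{definition}[Rigid sets]
A subset $\Lambda\subseteq\Sigma$ is \emph{rigid} if $|\Lambda|\geqslant4$ and
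all its cross-ratios lie in $\bar k$. The second condition means that some
projectivity $\ell\to\mathbf P^1$ over $\bar F$ carries $\Lambda$ into
$\mathbf P^1(\bar k)$.
\end{definition}

The group $G$ permutes the rigid sets. An $\mathbb F_E$-subline in $\Sigma$ is
rigid when $E\geqslant3$.

\begin{lemma}[Order of contact]\label{lem:contact}
If $\Sigma$ contains a rigid set $\Lambda$, then the tangent line at the generic
point $\xi$ of $C$ meets $C$ at $\xi$ with multiplicity at least $|\Lambda|-1$.
\end{lemma}

\begin{proof}
Choose distinct $P_0,P_1\in\Lambda$. The diagonal of $X\times X$ defines a
valuation of $\bar k(P_0,P_1)$. Extend it to $\bar F$, and let $\mathcal O$ be
the valuation ring. Both $P_0$ and $P_1$ reduce to $\xi$. The vector
$(v_0\times v_1)/(t_1-t_0)$ reduces to $v\times v'\ne0$, so $\ell$ reduces to the
tangent line at $\xi$.

The line $\ell$ corresponds to a direct summand of $\mathcal O^3$ of rank $2$. A
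basis of this summand identifies $\ell$ with $\mathbf P^1$, compatibly with
reduction. The equation of $C$ restricts to a binary form over $\mathcal O$, and
its reduction is nonzero because $C$ is not a line. The multiplicity in question
is therefore the number of points of $\Sigma$ that reduce to $\xi$.

Write $\Lambda=\gamma(\Lambda_0)$, where $\Lambda_0\subset\mathbf P^1(\bar k)$ and
$\gamma$ is a $2\times2$ matrix over $\mathcal O$ with nonzero reduction
$\bar\gamma$. Since $P_0$ and $P_1$ have the same reduction, $\bar\gamma$ has
rank $1$. Thus all points of $\Lambda$, with at most one exception, reduce to the
image of $\bar\gamma$. One of $P_0,P_1$ is not the exception, so this image is
$\xi$.
\end{proof}

The curve $C$ is \emph{strange} if its tangent lines at all smooth points pass
through one point of $\mathbf P^2(\bar k)$.

\begin{lemma}[The strange case]\label{lem:strange}
If $C$ is strange and $\Sigma$ contains a rigid set of $E+1$ points, then
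$g\leqslant d^2/E$.
\end{lemma}

\begin{proof}
Change coordinates over $\bar k$ so that the tangent lines pass through
$[0:1:0]$. The tangent line at $\xi$ is then $x=x(\xi)$, and its multiplicity at
$\xi$ is the inseparable degree $M$ of the function $x$. By
Lemma~\ref{lem:contact}, $M\geqslant E$. Write $x=\tilde x^M$ with
$\tilde x\in\bar k(X)$. Then $\bar k(X)=\bar k(\tilde x,y)$, with
$\deg\tilde x\leqslant d/E$ and $\deg y\leqslant d$. Riemann's inequality
\cite[Corollary~3.11.4]{Stichtenoth} gives
$g\leqslant(\deg\tilde x-1)(\deg y-1)\leqslant d^2/E$.
\end{proof}

\subsection{Rigid sets through two points}

\begin{proposition}[Uniqueness]\label{prop:unique}
Suppose that $C$ is not strange. If two rigid sets have two points in common,
then their union is rigid.
\end{proposition}

\begin{proof}
Let $P_0,P_1$ be two common points. We shall find an integer $M>1$ and an element
$\kappa\in\Omega^\times$, depending only on $C,P_0,P_1$, such that
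\begin{equation}\label{eq:kappa}
 \rho(P_2)^{M-1}=\kappa
\end{equation}
for every rigid set $\{P_0,P_1,P_2,P_3\}$. The values of $\rho$ on the union then
differ by roots of unity, which proves the proposition.

\medskip
\noindent\emph{Step 1: the Gauss map.}
The tangent line at the generic point is $T=v\times v'$. Its order of contact is
at least $3$ by Lemma~\ref{lem:contact}. Thus $T$ is orthogonal to the second
Hasse derivative of $v$, and hence to $v''$. So $T'=v\times v''$ is orthogonal to
$v$ and $v'$, and is therefore proportional to $T$. The ratios of the coordinates
of $T$ have derivative zero, so they are $p$th powers.

These ratios are not all constant, since $C$ is not a line. Let $M\geqslant p$ be
the largest power of $p$ for which they are all $M$th powers. After rescaling
$T$, we have
\[
 T=w^{(M)},\qquad w\in\bar k(X)^3,\qquad w\times w'\ne0,
\]
where the power is taken coordinatewise. Because $C$ is not strange, the
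coordinates of $T$, and hence those of $w$, are linearly independent over
$\bar k$. Write $T_i,w_i,w_i'$ for the values at $P_i$.

For $i\ne j$, transversality gives $T_i\cdot v_j\ne0$. Also $\Omega$ is separable
over $\bar k(t_i,t_j)$, so $dt_i,dt_j$ form a basis of the differentials of
$\Omega$ over $\bar k$.

\medskip
\noindent\emph{Step 2: the tangent lines are concurrent.}
Put $\rho=\rho(P_2)$, $u_0=v_0$ and $u_1=\rho v_1$. By rigidity, $P_2$ and $P_3$
are represented by
\[
 u_2=u_0+u_1,\qquad u_3=u_0+\lambda u_1,\qquad
 \lambda\in\bar k\setminus\{0,1\}.
\]
Each $u_i$ is a multiple of $v_i$, so $T_i\cdot u_i=0$ and $T_i\cdot du_i=0$. Put
$e=T_0\times T_1$. Then $u_0,u_1,e$ is a basis of $\Omega^3$, and
\[
 du_i=\alpha_iu_i+\theta_ie\qquad(i=0,1)
\]
for differentials $\alpha_i,\theta_i$. By transversality, $\theta_i$ is a nonzero
multiple of $dt_i$. For $(i,c)=(2,1)$ and $(i,c)=(3,\lambda)$ we have
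\[
 du_i=\alpha_0u_i+c(\alpha_1-\alpha_0)u_1+(\theta_0+c\theta_1)e,
\]
and therefore
\begin{equation}\label{eq:concurrent}
 c\,(T_i\cdot u_1)(\alpha_1-\alpha_0)+(T_i\cdot e)(\theta_0+c\theta_1)=0 .
\end{equation}
Thus $\alpha_1-\alpha_0$ is a multiple of each of the independent forms
$\theta_0+\theta_1$ and $\theta_0+\lambda\theta_1$. It is zero, and
\eqref{eq:concurrent} gives $T_2\cdot e=0$.

Hence $\det(w_0,w_1,w_2)^M=\det(T_0,T_1,T_2)=0$. No two of the $w_i$ are
proportional, so $w_2$ is proportional to $w_0+\sigma w_1$ for some
$\sigma\in\Omega^\times$. The relation $T_2\cdot u_2=0$ becomes
\begin{equation}\label{eq:incidence}
 \rho\,(T_0\cdot v_1)+\sigma^M(T_1\cdot v_0)=0 .
\end{equation}

\medskip
\noindent\emph{Step 3: comparison of $\sigma$ and $\rho$.}
Put $z_0=w_0$, $z_1=\sigma w_1$ and $z_2=z_0+z_1$. For $i=0,1,2$ define
\[
 \omega_i=\det(u_0,u_1,du_i),\qquad \eta_i=\det(z_0,z_1,dz_i).
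\]
Since $u_i$ is a multiple of $v_i$ lying in the span of $u_0,u_1$, the form
$\omega_i$ is a multiple of $dt_i$. It is nonzero by transversality. In the same
way $\eta_i$ is a multiple of $dt_i$, so $\eta_i=c_i\omega_i$ with
$c_i\in\Omega$. From $\omega_2=\omega_0+\omega_1$ and $\eta_2=\eta_0+\eta_1$ we
get $c_0=c_2=c_1$. Written out, $c_0=c_1$ says
\[
 \frac{\sigma\det(w_0,w_1,w_0')}{\rho\det(v_0,v_1,v_0')}
 =\frac{\sigma^2\det(w_0,w_1,w_1')}{\rho^2\det(v_0,v_1,v_1')}.
\]
The numerators are nonzero. Indeed, $w_0\times w_0'$ is a nonzero vector over
$\bar k(P_0)$, while the coordinates of $w_1$ are linearly independent over
$\bar k(P_0)$ by linear disjointness; the same holds with the indices exchanged.

Thus $\sigma=H\rho$, where $H\in\Omega^\times$ depends only on $P_0$ and $P_1$.
Substitution in \eqref{eq:incidence} gives \eqref{eq:kappa} with
$\kappa=-H^{-M}(T_0\cdot v_1)/(T_1\cdot v_0)$.
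\end{proof}

\subsection{The Kummer function}

Assume that $C$ is not strange and that $\Sigma$ contains a rigid set. By
$2$-transitivity and Proposition~\ref{prop:unique}, any two points of $\Sigma$
lie in exactly one maximal rigid set.

\begin{proposition}[Structure of maximal rigid sets]\label{prop:structure}
Assume in addition that $g\geqslant2$. Let $\Lambda$ be the maximal rigid set
containing $P_0$ and $P_1$, and put $K=\bar k(P_0,P_1)$. There are a power $R$ of
$p$ and an element $\rho_0\in\Omega^\times$ such that
\[
 \rho\bigl(\Lambda\setminus\{P_0,P_1\}\bigr)=\mathbb F_R^\times\rho_0,
 \qquad [K(\rho_0):K]\geqslant\frac{R-1}2 .
\]
\end{proposition}

\begin{proof}
Choose a third point $P_2\in\Lambda$ and put $\rho_0=\rho(P_2)$. The coordinate
$z=\rho/\rho_0$ identifies $\Lambda$ with a subset of $\mathbf P^1(\bar k)$, and
sends $P_0,P_1,P_2$ to $0,\infty,1$. Put $s=|\Lambda|$.

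The stabilizer of $\Lambda$ in $G$ preserves its cross-ratios, so it acts on
$\Lambda$ through a finite group $\Gamma\leqslant\operatorname{PGL}_2(\bar k)$.
An element of $G$ that sends $P_0$ and $P_1$ into $\Lambda$ stabilizes $\Lambda$,
by uniqueness. Hence $\Gamma$ is $2$-transitive on $\Lambda$, and the stabilizer
of $0$ and $\infty$ in $\Gamma$ is the image of $\operatorname{Gal}(\Omega/K)$.
An element $\tau$ of the latter group acts by $z\mapsto(\tau\rho_0/\rho_0)z$. So
this stabilizer has order $n:=[K(\rho_0):K]$, and $|\Gamma|=s(s-1)n$.

Suppose that $n=1$. Then all two-point stabilizers in $\Gamma$ are trivial, and
Galois theory gives $\bar k(P_0,P_1)=\bar k(P_0,P_2)$. Thus $P_2$ is the image of
$P_1$ under an automorphism of $X$ defined over $\bar k(P_0)$. Since
$g\geqslant2$, the automorphism scheme of $X$ is finite, so this automorphism is
defined over $\bar k$. This is impossible, because $(P_1,P_2)$ is a generic point
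of $X\times X$. Hence $n>1$.

The stabilizer $\Gamma_\infty$ is a finite group of affine maps. It is the
semidirect product of its translation subgroup $V\subset\bar k$ with a cyclic
group of order prime to $p$. The points of $\bar k$ with nontrivial stabilizer
in $\Gamma_\infty$ form one coset of $V$, and $0$ is such a point. Therefore
\[
 \Lambda\setminus\{\infty\}=V,\qquad\Gamma_\infty=V\rtimes\mu_n .
\]

Apply Riemann--Hurwitz to $\mathbf P^1\to\mathbf P^1/\Gamma$, whose different has
degree $2|\Gamma|-2$. In Hilbert's formula for the different exponent at
$\infty$, a nontrivial translation contributes $2$, and every other nonidentity
element of $\Gamma_\infty$ contributes $1$. So the orbit $\Lambda$ contributes
$|\Gamma|+s(s-3)$, and the other orbits together contribute
\[
 |\Gamma|-(s-1)(s-2).
\]
This number lies strictly between $0$ and $|\Gamma|$. A wildly ramified orbit
contributes at least $|\Gamma|$, and a tamely ramified orbit $O$ contributes
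$|\Gamma|-|O|\geqslant|\Gamma|/2$. Hence there is exactly one further ramified
orbit, and its size is $(s-1)(s-2)$. This size divides $|\Gamma|$, so $s-2$
divides $sn$, and hence $2n$. In particular $|V|\leqslant2n+1$.

Finally, $V$ is a vector space over $\mathbb F_R:=\mathbb F_p(\mu_n)$, and
$R^2\geqslant(n+1)^2>|V|$. Since $1\in V$, we obtain $V=\mathbb F_R$ and
$R-1\leqslant2n$.
\end{proof}

\begin{theorem}[Small genus or a Kummer function]\label{thm:dichotomy}
Suppose that $\Sigma$ contains an $\mathbb F_E$-subline with $E\geqslant4$, and
that $g>d^2/E$. Then there are a power $R$ of $E$ and a function
$W\in k(X\times X)^\times$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},ref=\roman*]
\item\label{it:W1} Whenever $P_0,P_1,P$ are distinct points of an
$\mathbb F_E$-subline contained in $\Sigma$, one has $\rho(P)^{R-1}=W(P_0,P_1)$.
\item\label{it:W2} $W$ is not an $(E-1)$st power in $\bar k(X\times X)$.
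\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:strange}, $C$ is not strange. Also $d\geqslant E+1$, so
$g\geqslant2$. By $2$-transitivity we may fix the pair $(P_0,P_1)$. Apply
Proposition~\ref{prop:structure} and put $W=\rho_0^{R-1}$.

An automorphism of $\bar F$ over $k(P_0,P_1)$ preserves $\bar k$ and $\Sigma$,
and hence permutes the rigid sets containing $P_0$ and $P_1$. So it preserves
$\mathbb F_R^\times\rho_0$ and fixes $W$. As $\Omega$ is separable over
$k(P_0,P_1)$, it follows that $W\in k(P_0,P_1)$.

Every $\mathbb F_E$-subline of $\Sigma$ through $P_0$ and $P_1$ lies in
$\Lambda$, which gives~(\ref{it:W1}). The values of $\rho$ on such a subline form
a coset of $\mathbb F_E^\times$, so $\mathbb F_E\subseteq\mathbb F_R$. If $W$ were
an $(E-1)$st power in $K$, then $\rho_0^{(R-1)/(E-1)}$ would lie in $K$. This
would give
\[
 [K(\rho_0):K]\leqslant\frac{R-1}{E-1}<\frac{R-1}2,
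\]
contrary to Proposition~\ref{prop:structure}.
\end{proof}

\begin{example}
For the Hermitian curve $x^{E+1}+y^{E+1}+1=0$ one has $R=E$ and
\[
 W=-\frac{v_0^{(E)}\cdot v_1}{v_1^{(E)}\cdot v_0}.
\]
Some hypothesis on the genus is needed. The generic section of the rational curve
$y=x^{E^2}$ is an affine line over $\mathbb F_{E^2}$. It contains
$\mathbb F_E$-sublines, and all its points are rational over $\bar k(P_0,P_1)$.
\end{example}

\section{Lower bound: character sums and completion}\label{sec:lower}

\subsection{Restriction to fibers}

We shall estimate a character sum on $X\times X$ one fiber at a time. The next
lemma bounds the number of fibers on which there may be no cancellation.

\begin{lemma}[Few degenerate fibers]\label{lem:fibers}
Let $X$ be a smooth projective irreducible curve of genus $g\geqslant1$ over
$\bar k$. Let $D$ be an effective divisor on $X\times X$ that is numerically
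equivalent to $a(F_1+F_2)$, where $F_1,F_2$ are fibers of the two projections.
Let $W$ be a unit on the complement of $D$ which is not an $r$th power in
$\bar k(X\times X)$, where $p\nmid r$.

Call a fiber \emph{degenerate} if it is not contained in $D$ and $W$ restricts to
an $r$th power in its function field. Then one of the two projections has at most
$2a^2+2ga$ degenerate fibers.
\end{lemma}

\begin{proof}
Suppose first that all multiplicities in $\operatorname{div}W$ are divisible by
$r$. Then $W$ defines a nonzero class in
\[
 H^1(X\times X,\mu_r)=H^1(X,\mu_r)\oplus H^1(X,\mu_r).
\]
For one of the projections, this class restricts to the same nonzero class on
every fiber. Since $H^1(X,\mu_r)$ injects into
$\bar k(X)^\times/\bar k(X)^{\times r}$, that projection has no degenerate fiber.

Now let $Y$ be an irreducible curve along which the order of $W$ is not divisible
by $r$, and let $m\geqslant1$ be its multiplicity in $D$. The two projections
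generate the function field of $Y$, so one of them, say $\pi$, is nonconstant and
separable on $Y$. Let $\pi'$ be the other. Denote their degrees on $Y$ by $a_Y$
and $a_Y'$; then $ma_Y\leqslant a$ and $ma_Y'\leqslant a$.

Every fiber of $\pi$ meets $Y$. If it does so at a point where $\pi|_Y$ is \'etale
and which lies on no other component of $D$, then it is not degenerate. The number
of points of $Y$ on other components of $D$ is at most
\[
 Y\cdot(D-mY)=a(a_Y+a_Y')-mY^2 .
\]
Differentiating local equations of $Y$ along the fibers of $\pi$ gives a nonzero
section of $(\mathcal O(Y)\otimes\pi'^*\omega_X)|_Y$, which vanishes wherever
$\pi|_Y$ is not \'etale. So there are at most $Y^2+(2g-2)a_Y'$ such points, and in
particular $-Y^2\leqslant(2g-2)a_Y'$. The number of degenerate fibers is thus at
most
\[
 a(a_Y+a_Y')-(m-1)Y^2+(2g-2)a_Y'\leqslant2a^2+m(2g-2)a_Y'\leqslant2a^2+2ga .
 \qedhere
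\]
\end{proof}

We use Weil's bound in the following form \cite{Deligne}. Let $X/k$ be a smooth
projective geometrically irreducible curve of genus $g$, and let $X^\circ$ be an
open subset over $k$ whose complement has between $1$ and $a$ geometric points.
Let $\chi$ be a character of $k^\times$ of order $r$, and let $h$ be a unit on
$X^\circ$ which is not an $r$th power in $\bar k(X)$. Then
\begin{equation}\label{eq:weil}
 \Bigl|\sum_{Q\in X^\circ(k)}\chi(h(Q))\Bigr|\leqslant(2g-2+a)\sqrt q .
\end{equation}

\subsection{Completion of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $C$ is blocking and $q\geqslant256\,d^4$, so that
$d^2\sqrt q\leqslant q/16$. If $C$ were geometrically reducible, its rational
points would lie on all its conjugate components. B\'ezout's theorem would give
$|C(k)|\leqslant d^2/4$, whereas a blocking set has at least $q+1$ points. So $C$
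is geometrically irreducible, and we use the notation of
Section~\ref{sec:generic}. Let $f$ be the defining form of $C$.

\medskip
\noindent\emph{Step 1: the blocking set and the genus.}
The curve $C$ has at most $\delta:=(d-1)(d-2)/2-g$ singular points. By the
Hasse--Weil bound, both $|X(k)|$ and $|C(k)|$ are at most
\begin{equation}\label{eq:points}
 q+1+2g\sqrt q+\delta\leqslant q+d^2\sqrt q\leqslant\frac{17q}{16}.
\end{equation}
Choose a minimal blocking set $B\subseteq C(k)$. It is not a line, because
$d<q+1$. Let $E$ be as in Theorem~\ref{thm:small}. By Lemma~\ref{lem:pairs},
$E\geqslant16$, and there is a set $\mathcal P$ of at least $0.7\,q^2$ ordered
pairs of distinct points, each lying on an $\mathbb F_E$-subline contained in
$B$. In particular $d\geqslant E+1\geqslant17$.

If $g\leqslant d^2/E$, then \eqref{eq:size} and \eqref{eq:points} give
\[
 \frac q{E+2}\leqslant\frac{2d^2\sqrt q}E+\frac{d^2}2
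 \leqslant\frac q{8E}+\frac q{512\,d^2}<\frac q{4E},
\]
which is false. Hence $g>d^2/E$.

\medskip
\noindent\emph{Step 2: an open set of pairs.}
For vectors $v_0,v_1$ representing points of $C$, expand
\begin{equation}\label{eq:expand}
 f(v_0+\rho v_1)=f_1\rho+f_2\rho^2+\cdots+f_{d-1}\rho^{d-1}.
\end{equation}
Here $f_1=\nabla f(v_0)\cdot v_1$ and $f_{d-1}=\nabla f(v_1)\cdot v_0$. Let $U$ be
the set of pairs of affine points of $C$ with $f_1f_{d-1}\ne0$. Both points of
such a pair are smooth, so $U$ is a dense open subset of $X\times X$.

Its complement is the support of the zero divisor $D$ of a form of bidegree
$(d+1,d+1)$, namely the product of $f_1f_{d-1}$ with the last coordinates of
$v_0$ and $v_1$. So $D$ satisfies the hypothesis of Lemma~\ref{lem:fibers} with
$a=d(d+1)$.

At most $d^2$ points of $C$ are singular or at infinity, and each tangent line
contains at most $d$ points of $C$. Hence at most
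$(2d^2+2d)|B|\leqslant q^2/200$ pairs of $\mathcal P$ lie outside $U$.

\medskip
\noindent\emph{Step 3: from rational sublines to generic sublines.}
Write the points of $\mathbf P^5$ as $[u_0:u_1]$, where $u_0,u_1$ are triples.
Let $\mathcal V\subset\mathbf P^5$ be the closed subset defined by
\[
 f(u_1)=0,\qquad f(u_0+cu_1)=0\quad(c\in\mathbb F_E),
\]
and let $\mathcal V^\circ$ be the open subset on which $u_0,u_1$ are independent.
A point of $\mathcal V^\circ$ is determined by the three collinear points
$[u_0],[u_1],[u_0+u_1]$ of $C$. So the map from $\mathcal V^\circ$ to the dual
plane has finite fibers, and $\dim\mathcal V^\circ\leqslant2$.

Impose the equations one at a time. By B\'ezout's theorem, the sum of
$d^{\dim Z}\deg Z$ over the geometric components $Z$ never increases, so for
$\mathcal V$ it is at most $d^5$. A projective curve of degree $c$ over $k$ has at
most $c(q+1)$ rational points \cite[Proposition~12.1]{GL}. Since $d\leqslant q+1$,
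the components of $\mathcal V$ of dimension at most $1$ therefore contain at most
$d^4(q+1)\leqslant q^2/200$ rational points in all.

Each pair $(Q_0,Q_1)\in\mathcal P$ lifts to a point
$[u_0:u_1]\in\mathcal V^\circ(k)$ with $[u_0]=Q_0$ and $[u_1]=Q_1$. Thus there is
a subset $\mathcal P'\subseteq\mathcal P\cap U(k)$ with
\begin{equation}\label{eq:many}
 |\mathcal P'|\geqslant0.69\,q^2
\end{equation}
whose members lift to rational points on two-dimensional geometric components of
$\mathcal V^\circ$. Such a component dominates the dual plane, and its generic
point gives an $\mathbb F_E$-subline in $\Sigma$.

Theorem~\ref{thm:dichotomy} now applies and provides $R$ and $W$. By
part~(\ref{it:W1}), $W$ is a power of a nonzero root of \eqref{eq:expand}. Since
$f_1$ and $f_{d-1}$ are units on $U$, this root and its inverse are integral over
the local rings of $U$. As $U$ is normal, $W$ is a unit on $U$.

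Let $Z$ be a two-dimensional component of $\mathcal V^\circ$. On the part of $Z$
lying over $U$, write $[u_0:u_1]=[v_0:\rho v_1]$, where $v_0,v_1$ have last
coordinate $1$. The identity $\rho^{R-1}=W$ between regular functions holds at the
generic point, and hence everywhere on this part. At a rational point, $\rho$
takes a value in $k^\times$. Since $E-1$ divides $R-1$, we conclude that
\begin{equation}\label{eq:power}
 W(Q_0,Q_1)\in(k^\times)^{E-1}\qquad\text{for all }(Q_0,Q_1)\in\mathcal P'.
\end{equation}

\medskip
\noindent\emph{Step 4: the character sum.}
Put $r=E-1$, which divides $q-1$, and choose a character $\chi$ of $k^\times$ of
order $r$. By Theorem~\ref{thm:dichotomy}(\ref{it:W2}) and
Lemma~\ref{lem:fibers}, one projection has at most
\[
 2d^2(d+1)^2+d^3(d+1)\leqslant4d^4\leqslant\frac q{64}
\]
degenerate fibers.

Consider a nondegenerate rational fiber of this projection that meets $U$, and let
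$X^\circ$ be its intersection with $U$. Since $2g-2+a\leqslant2d^2$, the bound
\eqref{eq:weil} shows that the number of points of $X^\circ(k)$ with $\chi(W)=1$
is at most
\[
 \sum_{Q\in X^\circ(k)}\frac{1+\operatorname{Re}\chi(W(Q))}2
 \leqslant\frac12\Bigl(\frac{17q}{16}+\frac q8\Bigr)=\frac{19q}{32}.
\]
There are at most $17q/16$ rational fibers, and each has at most $17q/16$
rational points. Hence \eqref{eq:power} gives
\[
 |\mathcal P'|\leqslant\frac{17q}{16}\Bigl(\frac{19q}{32}+\frac q{64}\Bigr)
 <0.65\,q^2 .
\]
This contradicts \eqref{eq:many}.
\end{proof}

\begin{corollary}[Curves in projective space]
Let $C\subset\mathbf P^N$ be a geometrically integral curve of degree
$d\geqslant2$ over $k$. If $q\geqslant256\,d^4$, then some $k$-hyperplane contains
no point of $C(k)$.
\end{corollary}

\begin{proof}
Choose three linear forms over $k$ uniformly and independently. The probability
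that they have a common zero in $C(k)$ is at most $d(q+1)q^{-3}$. Since $C$ is not
a line, the probability that some nontrivial linear combination vanishes on $C$ is
at most $(q^2+q+1)q^{-3}$. So there is a choice for which neither event occurs. It
maps $C$ to a geometrically irreducible plane curve of degree between $2$ and $d$,
and the map is defined on $C(k)$. Apply Theorem~\ref{thm:lower} to the image and
pull back the resulting line.
\end{proof}

\section{Upper bounds: random plane models}\label{sec:upper}

\subsection{From many points to a blocking curve}

For a nonconstant function $h$ on a curve, $\deg h$ denotes the degree of the
corresponding map to $\mathbf P^1$.

\begin{proposition}[Random plane models]\label{prop:random}
Let $q\geqslant8$, and let $C_0$ be a geometrically integral affine plane curve
over $k$ with nonconstant coordinate functions $x,y$. Suppose that there are
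distinct $c_1,\ldots,c_m\in k$ such that $C_0$ has at least $n$ rational points on
each line $x=c_i$, and that
\[
 mn\geqslant4q\log q .
\]
Then there is a geometrically irreducible blocking curve over $k$ whose degree is
at least $2$ and at most $15\log q\cdot\deg x+\deg y$.
\end{proposition}

\begin{proof}
Mark $n$ rational points of $C_0$ on each line $x=c_i$. Put $\beta=n(q-1)/q^2$.
Then $\beta<1$ and $m\beta\geqslant3\log q$. After decreasing $m$, we may assume
that $\mu:=m\beta$ lies between $3\log q$ and $3\log q+1$. Let $s$ be the least
odd integer with $s\geqslant4\mu$, so that $s\leqslant15\log q$.

Choose six polynomials $A_j,B_j$ over $k$ of degree less than $s$, uniformly and
independently, and put
\[
 \Phi_j=A_j(x)+B_j(x)\,y\qquad(j=0,1,2).
\]
Fix a nonzero $\lambda\in k^3$. Then $\lambda\cdot\Phi=A(x)+B(x)y$, where $A$ and
$B$ are again uniform and independent. Let $\mathcal E_i$ be the event that
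$B(c_i)\ne0$ and $\lambda\cdot\Phi$ vanishes at a marked point of the line
$x=c_i$. It has probability $\beta$. By interpolation, any $s$ or fewer of these
events are independent.

The Bonferroni inequalities, applied first to the $\mathcal E_i$ and then to $m$
fully independent events of probability $\beta$, give
\[
 \Pr(\text{no }\mathcal E_i\text{ occurs})
 \leqslant\sum_{j=0}^{s-1}(-1)^j\binom mj\beta^j
 \leqslant(1-\beta)^m+\binom ms\beta^s .
\]
The last expression is at most $e^{-\mu}+(e/4)^{4\mu}\leqslant2q^{-3}$.

The probability that $\lambda\cdot\Phi$ is identically zero on $C_0$ is at most
$q^{-s}\leqslant q^{-3}$, since for each $B$ at most one $A$ has this property.
Finally, the probability that all three $\Phi_j$ vanish at a given marked point is
$q^{-3}$, and there are at most $q^2$ marked points. Summing over all $\lambda$ up
to scalars and over all marked points, the probability of any of these failures is
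at most
\[
 \frac{3(q^2+q+1)}{q^3}+\frac1q<1 .
\]

Fix a choice with no failure, and let $C$ be the closure of the image of
$[\Phi_0:\Phi_1:\Phi_2]$. The $\Phi_j$ are linearly independent over $k$, hence
over $\bar k$. So $C$ is a geometrically irreducible curve over $k$ which is not a
line. On the smooth projective model of $C_0$, the poles of each $\Phi_j$ are
bounded by $(s-1)(x)_\infty+(y)_\infty$. Therefore
$\deg C\leqslant(s-1)\deg x+\deg y$. The map is defined at every marked point, and
every $k$-line contains the image of one of them. Thus $C$ is blocking.
\end{proof}

\subsection{Three families of curves}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In each case we apply Proposition~\ref{prop:random}.

\medskip
\noindent\emph{Arbitrary fields.}
Put $n=\lceil\sqrt q\,\rceil$, and let $m$ be the least integer with
$m\geqslant4\sqrt q\log q$ and $m\equiv1\pmod n$. For large $q$ we have
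$m\leqslant q$. Choose distinct $c_1,\ldots,c_m\in k$ and distinct
$y_1,\ldots,y_n\in k$, and let $C_0$ be the curve
\[
 \prod_{i=1}^m(x-c_i)=\prod_{j=1}^n(y-y_j).
\]
It is geometrically integral because $m$ and $n$ are coprime. It contains all the
points $(c_i,y_j)$, and $\deg x=n$, $\deg y=m$. The resulting degree is at most
$15n\log q+m\leqslant20\sqrt q\log q$ for large $q$. This proves~(\ref{it:all}).

\medskip
\noindent\emph{Fields with a proper subfield.}
The trace from $k$ to $\mathbb F_{q_0}$ is given by a separable additive polynomial
$\operatorname{Tr}$ of degree $N:=q/q_0$. For each $z\in\mathbb F_{q_0}$, all roots
of $\operatorname{Tr}-z$ lie in $k$. Let $\nu\leqslant N$ be a power of $p$, choose
a subgroup $H$ of index $\nu$ in the kernel of the trace, and let $L_H$ be the
monic polynomial whose roots are the elements of $H$. Then
$\operatorname{Tr}=A_\nu\circ L_H$ for a separable additive polynomial $A_\nu$ of
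degree $\nu$ over $k$. Consequently $A_\nu-z$ has $\nu$ distinct roots in $k$ for
every $z\in\mathbb F_{q_0}$.

Let $n$ be the largest power of $p$ with $n\leqslant\sqrt N$, so that
$n\geqslant\sqrt{N/p}$. Let $n'$ be the least power of $p$ with
$nn'\geqslant8N\log q$. Then
\[
 n'\leqslant8p^{3/2}\sqrt N\log q .
\]
Since $N\geqslant\sqrt q$, we have $n'\leqslant N$ once $q$ is large in terms of
$p$. Let $C_0$ be the curve
\[
 A_{n'}(x)\,A_n(y)=1 .
\]
The polynomial $A_{n'}$ has a simple zero at $0$. Eisenstein's criterion at $x=0$,
in the variable $1/y$, shows that $C_0$ is geometrically integral. We have
$\deg x=n$ and $\deg y=n'$.

There are $m=(q_0-1)n'$ elements $c\in k$ with
$A_{n'}(c)\in\mathbb F_{q_0}^\times$, and each line $x=c$ carries $n$ rational
points of $C_0$. Moreover $mn\geqslant8(q_0-1)N\log q\geqslant4q\log q$. The
resulting degree is at most
\[
 (15+8p^{3/2})\sqrt N\log q\leqslant14\,p^{3/2}\sqrt N\log q,
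\]
which proves~(\ref{it:sub}).

\medskip
\noindent\emph{Squares of large primes.}
We may assume $\varepsilon<1/2$. By the Bombieri--Vinogradov theorem
\cite[Chapter~28]{Davenport}, for every large $L$ there are a prime $p\in(L,2L]$
and an integer $h$ with
\[
 L^{(1-\varepsilon)/2}\leqslant h\leqslant2L^{(1-\varepsilon)/2},
 \qquad p\equiv-1\pmod h .
\]
Indeed, otherwise the errors in the prime number theorem for these progressions
would sum to $\gg L/\log L$, whereas that theorem bounds the sum by
$O(L/\log^2L)$.

Put $q=p^2$ and $n=(p+1)/h$, so that $n\asymp p^{(1+\varepsilon)/2}$. Let $C_0$ be
the Fermat curve $x^n+y^n=1$. Since $n$ divides $p+1$, each element of
$\mathbb F_p^\times$ has $n$ distinct $n$th roots in $k$. So $m=(p-2)n$ lines $x=c$
carry $n$ rational points each. For large $L$ we have $mn\geqslant4q\log q$, and
the resulting degree is at most $(30\log p+1)n\leqslant p^{1/2+\varepsilon}$. This
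proves~(\ref{it:square}).
\end{proof}

\section{Known blocking curves: comparison}\label{sec:comparison}

The following table lists the earlier estimates for $b(q)$ beside those proved
here. Our upper bounds are stated for large $q$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.25\textwidth}>{\raggedright\arraybackslash}p{0.38\textwidth}>{\raggedright\arraybackslash}p{0.28\textwidth}@{}}
\toprule
Fields & Earlier bound & Bound proved here\\
\midrule
all $q$ & $b(q)\gg q^{1/6}$ \cite[Theorem~1.2]{AGY} & $b(q)>\frac14q^{1/4}$\\
square $q$, fixed $p$ & $b(q)\leqslant\sqrt q+1$ (Hermitian curve) & $b(q)\ll_pq^{1/4}\log q$\\
$q=p^2$ & $b(q)\leqslant\sqrt q+1$ (Hermitian curve) & $b(q)\leqslant q^{1/4+\varepsilon}$ infinitely often\\
$q=p$ & $b(p)\ll p^{3/4}$ infinitely often \cite[Theorem~1.6]{AGY} & $b(p)\leqslant20\sqrt p\log p$\\
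\bottomrule
\end{tabular}
\end{center}

When $q=p^h$ with $h\leqslant4$, the constant in \cite[Theorem~3.3]{AGY} is better
than the one in Theorem~\ref{thm:lower}. For prime fields, the discussion after
\cite[Theorem~1.6]{AGY} predicts irreducible blocking curves of degree at most
$C_\varepsilon p^{1/2+\varepsilon}$ by interpolation, and leaves their
irreducibility open. Theorem~\ref{thm:upper}(\ref{it:all}) proves that such curves
exist. Irreducibility is automatic in our construction, since the curve is the
image of an irreducible one.

\section{Concluding remarks}

The exponent $1/4$ marks the degree below which the Weil bound forces $C(k)$ to
have fewer than $3(q+1)/2$ points. Theorem~\ref{thm:lower} shows that, up to a
constant factor in the degree, no irreducible curve in this range is blocking, even
when $k$ has many subfields and hence many small blocking sets. Over square fields
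of fixed characteristic, one further factor of $\log q$ already allows blocking
curves.

Three questions remain open here. We do not know whether the logarithm in
Corollary~\ref{cor:exponent} can be removed. The curves of Section~\ref{sec:upper}
are in general singular, so they give no upper bound for the least degree of a
smooth blocking curve. Finally, the exponent is undetermined for nonsquare $q$. By
Proposition~\ref{prop:random}, one way to lower it below $1/2$ for prime fields
would be to find curves over $\mathbb F_p$ of degree $p^{1/2-\varepsilon}$ with at
least $4p\log p$ rational points spread evenly over a family of parallel lines.

\end{document}
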